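# Sum rules and optimal bounds for the Higgs couplings in vector-like fermion extensions of the Standard Model

Claude

*Autonomous unpublished manuscript*

### Abstract

Vector-like fermions can shift $gg\to h$ and $h\to\gamma\gamma$ without contributing to $T$. We show that in a large class of models they must then reduce the $hZZ$ coupling by a calculable minimum amount. We derive one-loop sum rules for $T$ and for $\Delta_Z=1-\kappa_Z+\alpha T/2$, to all orders in the Higgs vacuum expectation value. We determine exactly which sets of Dirac multiplets make these quantities non-negative for all masses and couplings. They include any number of generations of vector-like doublets and singlets. For all such models we prove a lower bound on $\Delta_Z$ that is quadratic in the $hgg$ and $h\gamma\gamma$ amplitudes. Its coefficient is optimal for every CP phase and every number of generations. In the minimal models we prove a similar bound on $T$.

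## 1 Introduction

A vector-like fermion has a mass before electroweak symmetry breaking, so it can be added to the Standard Model (SM) at any scale. Two such multiplets can also couple to the Higgs doublet, and they then affect both the precision electroweak observables and the Higgs couplings. Ellis, Godbole, Gopalakrishna and Wells [1] surveyed models built from doublets and singlets. They found that shifts of tens of percent in the Higgs rates are compatible with $S$ and $T$. Their scans use one generation and real symmetric mass matrices, and keep the $hZZ$ coupling at its tree-level value. We ask here what must accompany such a shift, whatever the number of generations and the values of the couplings.

The oblique parameters were computed for vector-like doublets and singlets in Ref. [2], and for arbitrary Dirac fermions in Ref. [3]. The results are sums over mass eigenstates with no manifest sign. Ref. [4] developed a formalism for the $\rho$ parameter in arbitrary representations, and conjectured conditions for its positivity. It is familiar that $T$ is positive in simple doublet models, and that it can be negative for Majorana fermions or for an exotic doublet mixing with the top quark [5]. Refs. [6,7] relate large Higgs coupling deviations to the stability of the vacuum.

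The work closest to ours is that of Englert and McCullough [8]. For one vector-like lepton generation with a common mass parameter, they found numerically that a modified diphoton rate typically comes with a reduced $e^+e^-\to Zh$ cross section. Ref. [9] computes the $hWW$ and $hZZ$ deviations for pairs of multiplets, and Ref. [10] scans Higgs-strahlung, $S$, $T$ and $h\to\gamma\gamma$ in one-generation models with real couplings. Ref. [11] gives the dimension-six operators. Ref. [12] gives the two-derivative Higgs Lagrangian to all orders in the Higgs field for custodially symmetric pairs of multiplets. We go beyond these works in three respects:

(a) We allow any number of multiplets with arbitrary complex, non-commuting mass and Yukawa matrices, without custodial symmetry or an expansion in $v/M$.

(b) We find a necessary and sufficient condition on the field content for $T$ and $\Delta_Z$ to be always non-negative.

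(c) We prove an optimal inequality between the $hZZ$ coupling and the loop-induced couplings.

The inequality is as follows. Let $N$ Dirac fermions of color multiplicity $d$ have masses at least $m$, and let $\delta=\partial\ln\det M/\partial\ln v$ be the complex number that fixes their $hgg$ and $h\gamma\gamma$ amplitudes. If the condition in (b) holds, then

$$
\Delta_Z\equiv1-\kappa_Z+\frac{\alpha T}{2}\ \ge\ \frac{d\,m^2F(\delta)}{120\pi^2v^2N},\qquad
F(\delta)=11(\mathrm{Re}\,\delta)^2+13(\mathrm{Im}\,\delta)^2-|\delta|\,\mathrm{Re}\,\delta\ \ge 10|\delta|^2. \tag{1}
$$

Two known ideas lie behind our approach. The Higgs couplings can be read from a metric on the scalar field space [13]. Also, unitarity and dispersive sum rules tie an enhanced $hWW$ coupling to doubly charged channels [14]. Our sum rules are of a similar kind, but are obtained directly from the fermion loop.

We work at one loop and at the lowest order in derivatives for each coupling. We first describe the models, and then treat $T$ and the Higgs couplings in turn. We next apply the results to the models of Ref. [1]. The loop computation and the proof of the main inequality are in the appendices.

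## 2 Vector-like Fermion Models

We take a finite set of Dirac multiplets $\psi$ whose two chiralities have the same gauge quantum numbers. We assume that there are no Majorana terms and that mixing with the SM fermions is negligible. Multiplets that share a color representation and a conserved fermion number form a *sector*. Different sectors contribute additively.

With $H=(\chi_2+i\chi_1,\ v-i\chi_3)^T/\sqrt2$, the general renormalizable Lagrangian is

$$
\mathcal L=\bar\psi\, i\gamma^\mu D_\mu\psi-(\bar\psi_LM\psi_R+\text{h.c.}),\qquad M=M_0+v\,y+\chi_aw_a . \tag{2}
$$

The complex matrices $M_0$, $y$ and $w_a$ are restricted only by gauge invariance. In particular, for each $a$,

$$
M(v\cos\vartheta,\ \chi_a=v\sin\vartheta)=e^{2i\vartheta T^a}M(v,0)\,e^{-2i\vartheta T^a}. \tag{3}
$$

In the vacuum $M$ splits into *blocks* $M_b$ of given color and electric charge $Q_b$. Block $b$ contains $N_b$ Dirac fermions, each with color multiplicity $d_b$. Its lightest physical mass is $m_b>0$.

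We write $\mathcal M=MP_R+M^\dagger P_L$, and define $\mathcal Y$ and $\mathcal W_a$ from $y$ and $w_a$ in the same way. The Euclidean propagator is

$$
G=(i\not p+\mathcal M)^{-1},\qquad x\equiv p^2, \tag{4}
$$

and $G_0$ is its value at $H=0$. The operators $J_a=2[T^a,\,\cdot\,]$ act on flavor matrices. We denote by $G_{j\ell}$ the component of $G$ with isospin $j$ and $J_3=\ell$. Since $G$ commutes with electric charge, $G_{j\ell}$ connects multiplets whose hypercharges differ by $|\ell|/2$.

### 2.1 Doublet–singlet models

A doublet–singlet sector has any number of doublets of hypercharge $Y$ and any number of singlets of hypercharges $Y\pm\frac12$. In the nomenclature of Ref. [1], VQ$_n$ and VL$_n$ have $n$ doublets and $n$ singlets of each kind, and VSM$_n$ is their sum. The minimal models, such as MVQD$_n$ and MVLE$_n$, have singlets of only one kind. For $n=1$ a block with mixing has the form

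$$
M_b=\begin{pmatrix}M_\chi&\mu\\ \tilde\mu&M_\Upsilon\end{pmatrix},\qquad
v\,w_3=\pm i\begin{pmatrix}0&\mu\\ -\tilde\mu&0\end{pmatrix}, \tag{5}
$$

where $\mu$ and $\tilde\mu$ are proportional to $v$. Ref. [1] takes $\mu=\tilde\mu=\lambda v/\sqrt2$.

### 2.2 Models without ladders

We call three multiplets in one sector a *ladder* if:

- their hypercharges are $Y-\frac12$, $Y$ and $Y+\frac12$;
- the isospin of the middle one differs by $\frac12$ from that of each of the others;
- the two outer ones are not both singlets.

Doublet–singlet sectors have no ladder. Neither does any sector with only two hypercharges, whatever its isospins.

In a model without ladders,

$$
G_{j\ell}=0\quad\text{for }|\ell|\ge2. \tag{6}
$$

To see this, expand $G=\sum_kG_0(-v\mathcal YG_0)^k$ at large momentum. Each factor $\mathcal Y$ preserves electric charge and changes hypercharge and isospin by $\pm\frac12$. Two successive hypercharge steps in the same direction would pass through a ladder, because singlets of different hypercharge cannot have the same charge. The steps therefore alternate, and the net change is at most $\frac12$. As $G$ is rational in the momentum, Eq. (6) holds at all momenta.

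## 3 Precision Electroweak Observables

### 3.1 The two-derivative Lagrangian

Let $X=-i\not p\,(A+A_5\gamma_5)+B+i\gamma_5B_5$, where the four coefficients are flavor matrices depending on $x$. We define

$$
\|X\|^2=\frac1{16\pi^2}\int_0^\infty x\,dx\ \mathrm{tr}\left[x(A^\dagger A+A_5^\dagger A_5)+2(B^\dagger B+B_5^\dagger B_5)\right], \tag{7}
$$

with color included in the trace. This norm is unchanged by independent unitary rotations of $\psi_L$ and $\psi_R$. The $J_a$ are self-adjoint with respect to it, so the $G_{j\ell}$ are mutually orthogonal.

The fermion loop multiplies the kinetic terms of the radial field and of $\chi_a$ by $Z_h$ and $Z_a$. We show in Appendix A that

$$
Z_h=1+\|\partial_vG\|^2,\qquad Z_a=1+\frac1{v^2}\|J_aG\|^2 , \tag{8}
$$

up to a common constant independent of $v$. That constant and the ultraviolet divergence cancel in every observable below. Intermediate expressions may be read with a common cutoff on $x$. The gauge boson masses are $m_W^2=g^2v^2Z_1/4$ and $m_Z^2=(g^2+g'^2)v^2Z_3/4$.

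### 3.2 The $T$ parameter

The $T$ parameter [15] is given by $\alpha T=Z_1-Z_3$. Charge conservation implies $\|J_1G\|=\|J_2G\|$, and $\sum_aJ_a^2=4j(j+1)$ on $G_{j\ell}$. Hence

$$
\alpha T=\frac2{v^2}\sum_{j,\ell}\left[j(j+1)-\tfrac34\ell^2\right]\|G_{j\ell}\|^2 . \tag{9}
$$

Each component of the propagator thus contributes like the expectation value of a scalar with isospin $j$ and hypercharge $\ell/2$. The weight vanishes for $j=0$ and $j=\frac12$, and is positive for every other $j$ when $|\ell|\le1$. By Eq. (6), $T\ge0$ in every model without ladders.

In a doublet–singlet sector only $G_{10}$ contributes. Let $G_\uparrow$ and $G_\downarrow$ be the propagators between the upper and between the lower components of the doublets. Then $G_{10}=\frac12(G_\uparrow-G_\downarrow)\otimes\sigma_3$, and

$$
\alpha T=\frac4{v^2}\|G_{10}\|^2=\frac2{v^2}\|G_\uparrow-G_\downarrow\|^2 . \tag{10}
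$$

## 4 Higgs Production and Decay

### 4.1 The $hgg$ and $h\gamma\gamma$ couplings

For fermions heavy compared with the Higgs boson, the low-energy theorems [16,17] express these couplings through

$$
\delta_b=v\,\partial_v\ln\det M_b . \tag{11}
$$

The real part is CP-even and the imaginary part is CP-odd. For color triplets and singlets, let $\delta_g$ be the sum of $\delta_b$ over the triplets, and let $\delta_\gamma=\sum_bd_bQ_b^2\delta_b$. Taking the top quark heavy in the gluon amplitude,

$$
\frac{\Gamma_{gg}}{\Gamma_{gg}^{SM}}=(1+\mathrm{Re}\,\delta_g)^2+\tfrac94(\mathrm{Im}\,\delta_g)^2,\qquad
\frac{\Gamma_{\gamma\gamma}}{\Gamma_{\gamma\gamma}^{SM}}=\Big(1+\frac{4\,\mathrm{Re}\,\delta_\gamma}{3A_{SM}}\Big)^2+\Big(\frac{2\,\mathrm{Im}\,\delta_\gamma}{A_{SM}}\Big)^2, \tag{12}
$$

with $A_{SM}\simeq-6.5$.

By Eq. (3), $\det M_b$ depends on $v$ and $\chi_3$ only through $v^2+\chi_3^2$. At $\chi_3=0$ we may therefore replace $v\partial_v$ by $v^2\partial^2_{\chi_3}$, which gives the exact relation

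$$
\delta_b=-v^2\,\mathrm{tr}\left(M_b^{-1}w_3M_b^{-1}w_3\right). \tag{13}
$$

For the block in Eq. (5),

$$
\delta_b=-\frac{2\mu\tilde\mu}{M_\chi M_\Upsilon-\mu\tilde\mu}. \tag{14}
$$

This is negative for a real symmetric mass matrix with positive eigenvalues. The interference with the top loop is then destructive, as in Ref. [6] and contrary to the sign stated in Ref. [1]. Our results cover every phase of $\delta_b$.

### 4.2 The $hZZ$ and $hWW$ couplings

We write the two-derivative $hVV$ vertex as $2\kappa_Vm_V^2/v_F$, where $v_F=v\sqrt{Z_1}$ is fixed by the Fermi constant. Then

$$
\kappa_V=\frac{v_F}{\sqrt{Z_h}}\,\partial_v\ln m_V=1+\tfrac12\left(Z_1-Z_h+v\,\partial_vZ_a\right), \tag{15}
$$

with $a=1$ for the $W$ and $a=3$ for the $Z$.

The propagator also obeys Eq. (3). Differentiating twice in $\vartheta$, and using the fact that $M$ is linear in $\chi_a$, we obtain

$$
v\,\partial_vG-J_a^2G=v^2\partial^2_{\chi_a}G=2v^2\,G\mathcal W_aG\mathcal W_aG . \tag{16}
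$$

There is no sum on $a$. From Eq. (8),

$$
v^2\left(Z_h-Z_a-v\,\partial_vZ_a\right)=\|v\partial_vG\|^2-2\,\mathrm{Re}\langle J_a^2G,\,v\partial_vG\rangle+\|J_aG\|^2 .
$$

Completing the square and using Eq. (16) gives

$$
\tfrac12\left(Z_h-Z_a-v\,\partial_vZ_a\right)=2v^2\|G\mathcal W_aG\mathcal W_aG\|^2-\frac{\|J_a^2G\|^2-\|J_aG\|^2}{2v^2}. \tag{17}
$$

The left side is $1-\kappa_W$ for $a=1$ and $\Delta_Z$ for $a=3$.

For $a=3$ the last numerator is $\sum\ell^2(\ell^2-1)\|G_{j\ell}\|^2$. It vanishes in a model without ladders, and we have the sum rule

$$
\Delta_Z=2v^2\,\|G\mathcal W_3G\mathcal W_3G\|^2\ \ge0 . \tag{18}
$$

The propagators here contain the physical masses, and no expansion in $v$ has been made.

For $a=1$ in a doublet–singlet sector, $J_1^2$ equals $0$, $1$ and $4$ on $G_{00}$, $G_{1/2,\pm1}$ and $G_{10}$ respectively. The last numerator is then $12\|G_{10}\|^2$, and Eq. (10) gives

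$$
\Delta_W\equiv1-\kappa_W+\tfrac32\alpha T=2v^2\,\|G\mathcal W_1G\mathcal W_1G\|^2\ \ge0 . \tag{19}
$$

This sign is the one expected from Ref. [14], since such a sector has no doubly charged fermion–antifermion channel.

### 4.3 Models with a ladder

We now show that the absence of ladders is also necessary. The second-order term of the propagator is $v^2G_0\mathcal YG_0\mathcal YG_0$. Let $n_0$, $n_1$ and $n_2$ be the squared norms of its parts with $(j,|\ell|)=(0,0)$, $(1,0)$ and $(1,2)$. At order $v^2$, Eqs. (9), (16) and (17) give

$$
\alpha T=\frac{2(2n_1-n_2)}{v^2},\qquad \Delta_Z=\frac{2(n_0+n_1-2n_2)}{v^2},\qquad 1-\kappa_Z=\frac{2n_0-3n_2}{v^2}. \tag{20}
$$

Without ladders $n_2=0$, so at this order $\kappa_Z$ itself is at most 1.

Suppose instead that $\psi_1,\psi_2,\psi_3$ form a ladder, in order of increasing hypercharge, and let $\psi_2$ have isospin $I$. Take its component with $T^3=I$ if $\psi_1$ has isospin $I+\frac12$, and its component with $T^3=I-1$ otherwise. In either case both outer multiplets have a component of the same charge, and the two Clebsch–Gordan coefficients are nonzero.

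Keep only the Yukawa couplings $\bar\psi_{1L}\psi_{2R}$ and $\bar\psi_{2L}\psi_{3R}$. Give $\psi_2$ unit mass and the other two mass $\epsilon$. In $G_0\mathcal YG_0\mathcal YG_0$, chirality selects the $\not p$ part of the middle propagator in the entries $11$, $22$ and $33$. It selects the mass part in the entries $13$ and $31$. Each free propagator is $(x+m^2)^{-1/2}$ times a unitary matrix. Therefore, with positive constants $C$ and $C'$ independent of $\epsilon$,

$$
n_0+n_1\le Cv^4\!\int_0^\infty\!\frac{x^2\,dx}{(x+\epsilon^2)^2(x+1)^2},\qquad
n_2\ge C'v^4\!\int_0^\infty\!\frac{x\,dx}{(x+\epsilon^2)^2(x+1)^2}.
$$

The first integral is at most 1, while the second grows as $\ln(1/\epsilon^2)$. Choosing first $\epsilon$ and then $v$ small enough gives $T<0$, $\Delta_Z<0$ and $\kappa_Z>1$. Together with Eqs. (9) and (18), this proves the following classification.

*For a given set of vector-like Dirac multiplets, three statements are equivalent: $T\ge0$ for all masses and Yukawa couplings; $\Delta_Z\ge0$ for all masses and Yukawa couplings; the set contains no ladder.*

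### 4.4 Bounds from the loop-induced couplings

Eqs. (13) and (18) involve the same matrix $w_3$ and the same physical masses. We prove in Appendix B that, for any $N$ Dirac fermions with masses $m_i\ge m$ and any complex matrix $w$,

$$
16\pi^2\|G\mathcal WG\mathcal WG\|^2\ \ge\ \max\left\{\frac{m^2F(-z)}{15N},\ \frac{|z|^2}{3\sum_im_i^{-2}}\right\},\qquad z=\mathrm{tr}(M^{-1}wM^{-1}w), \tag{21}
$$

for each color. Applying this block by block gives our main result. *In every model without ladders,*

$$
\Delta_Z\ \ge\ \sum_b\frac{d_b\,m_b^2\,F(\delta_b)}{120\pi^2v^2N_b}, \tag{22}
$$

$$
\Delta_Z\ \ge\ \sum_b\frac{d_b\,|\delta_b|^2}{24\pi^2\sum_{i\in b}v^2/m_i^2}. \tag{23}
$$

Blocks of the same color may be merged before these bounds are applied. In a doublet–singlet model they also hold for $\Delta_W$, with each sector treated as one block. This is because Eq. (13), summed over a sector, holds equally with $w_1$ in place of $w_3$.

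The coefficient in Eq. (22) cannot be improved. Take $n$ copies of Eq. (5), so that $N_b=2n$, with $M_\chi=M_\Upsilon=m$ and $|\mu|=|\tilde\mu|\to0$. Put $\zeta=\mu\tilde\mu/|\mu|^2$. In this limit $G\mathcal W_3G\mathcal W_3G$ is the unit matrix times a multiple of the function $E(1,\zeta)$ of Appendix B. Eqs. (14), (18) and (B.5) give

$$
\delta_b\simeq-\frac{2n|\mu|^2\zeta}{m^2},\qquad \Delta_Z\simeq\frac{d_b\,n\,|\mu|^4F(-\zeta)}{60\pi^2v^2m^2}. \tag{24}
$$

The ratio of the two sides of Eq. (22) thus tends to 1, for every $n$ and every phase.

For positive $\delta_b$ the bound is also attained at finite coupling. Take $M_\chi=M_\Upsilon=m\cos\beta$ and $\mu=-\tilde\mu=m\sin\beta$. Then $M_b=mO$ with $O$ a rotation, and all masses in the block equal $m$. In the mass basis $v\mathcal W_3=\pm im\sin\beta\,\gamma_5\,O^T\sigma_1$, where $O^T\sigma_1$ is real, symmetric and squares to 1. Eq. (24) is then exact, with $\zeta=-1$. Eq. (22) therefore gives the exact minimum of $\Delta_Z$ on the whole interval $0\le\delta_b\le2n$.

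Eq. (23) does not depend on the number of states, so it remains useful when many of them are very heavy. The last example shows that its coefficient is within a factor of 2 of the best possible one.

## 5 Results for Electroweak and Higgs Boson Observables

### 5.1 The MVQD$_n$ and MVLE$_n$ models

Consider $n$ doublets and any number of singlets of one hypercharge, with color multiplicity $d$ and all physical masses at least $m$. Only one block couples to the Higgs boson, and we call its amplitude $\delta$. We show that

$$
\alpha T\ \ge\ \frac{d\,m^2|\delta|^2}{64\pi^2v^2n}. \tag{25}
$$

Suppose that the lower components of the doublets mix with the singlets; the other case is the same. The upper components then have the vector-like masses $M_i\ge m$, which we take diagonal. The doublet part of the identity $G=G_0-vG_0\mathcal YG_0+v^2G_0\mathcal YG\mathcal YG_0$ is

$$
G_\downarrow-G_\uparrow=v^2\,G_\uparrow(\mathcal YG\mathcal Y)\,G_\uparrow . \tag{26}
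$$

The entry $(\mathcal YG\mathcal Y)_{ii}$ has the form (B.1), with $y$ in place of $w$ and with $k$ running over the mixed mass eigenstates. We use the functions $a_i(x)$ and $b_i(x)$ defined there.

Since $y$ connects only doublets with singlets, the trace of $M^{-1}y$ over the singlets equals the trace of $yM^{-1}$ over the doublets. Using $vy=M-M_0$, and then Eq. (26) at zero momentum, we find

$$
\delta=2\sum_{i=1}^n\left[1-M_i(M^{-1})_{ii}\right]=-2v^2\sum_{i=1}^n\frac{b_i(0)}{M_i}. \tag{27}
$$

Eq. (B.1) gives $|b_i(0)-b_i(x)|\le x\,a_i(x)/m$, term by term. By the Cauchy–Schwarz inequality,

$$
|b_i(0)|^2\le\left(1+x/m^2\right)\left(x\,a_i^2+|b_i|^2\right).
$$

We now keep only the diagonal entries of Eq. (26), and lower the factor 2 in Eq. (7) to 1. Eqs. (10) and (B.2) then give

$$
\alpha T\ge\frac{d\,v^2}{8\pi^2}\sum_i\int_0^\infty\! x\,dx\,\frac{x\,a_i^2+|b_i|^2}{(x+M_i^2)^2}
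\ge\frac{d\,v^2m^2}{8\pi^2}\sum_i|b_i(0)|^2\!\int_0^\infty\!\frac{x\,dx}{(x+M_i^2)^3}
=\frac{d\,v^2m^2}{16\pi^2}\sum_i\frac{|b_i(0)|^2}{M_i^2}.
$$

By Eq. (27) the last sum is at least $|\delta|^2/(4nv^4)$, which proves Eq. (25). In the limit used for Eq. (24) one has $\alpha T\simeq\Delta_Z/2$. Taking $\zeta=-1$ there shows that the 64 cannot be replaced by a number below 48.

With $\alpha=1/128$ and $v=246$ GeV, Eq. (25) reads

$$
|\delta|\lesssim\sqrt n\,\Big(\frac{T}{0.2}\Big)^{1/2}\frac{1\ \text{TeV}}{m}\times
\begin{cases}0.14&\text{for MVQD}_n,\\ 0.24&\text{for MVLE}_n.\end{cases} \tag{28}
$$

This limits the CP-even and CP-odd amplitudes together, over the entire parameter space.

### 5.2 The VSM$_n$ model

Here $T$ gives no bound, since it vanishes when the two blocks of each sector are identical. Let $m_q$ and $m_E$ be the masses of the lightest new quark and the lightest new charged lepton, and let $\delta_E$ be the amplitude of the charged leptons. Merging the two quark blocks in Eq. (22), we obtain

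$$
\kappa_Z\ \le\ 1+\frac{\alpha T}2-\frac{3m_q^2F(\delta_g)+2m_E^2F(\delta_E)}{480\pi^2v^2n}. \tag{29}
$$

The examples of Section 4.4, with identical up and down blocks, show that the quark term is optimal even when $T=0$ is imposed.

For instance, $\delta_g=-0.1$ lowers gluon fusion by 19% and requires $\Delta_Z\ge0.28\%\times(m_q/1.5\ \text{TeV})^2/n$. A CP-conserving 10% increase of $\Gamma_{\gamma\gamma}$ from leptons alone corresponds to $\delta_E\simeq-0.24$. It requires $\Delta_Z\ge0.47\%\times(m_E/1\ \text{TeV})^2/n$. At a fixed shift in the loop-induced rates, stronger direct mass limits therefore imply a larger $hZZ$ deviation.

### 5.3 Comparison with known limits

Take the minimal model with $n=d=1$, $M_\chi=M_\Upsilon=m$ and $\mu=\tilde\mu=\lambda v/\sqrt2\ll m$. Eqs. (10), (19) and (B.5) give

$$
\alpha T=\frac{\lambda^4v^2}{40\pi^2m^2},\qquad \kappa_W-1=-\frac{\alpha T}{2}.
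$$

The product of couplings in $h\to Wf\bar f'$ is proportional to $m_W^3\kappa_W$. With $\alpha$, $G_F$ and $m_Z$ as inputs, its relative shift at order $\lambda^4$ is $\frac12\alpha T(1+c_W^2)/(c_W^2-s_W^2)$. This agrees with Eq. (25) of Ref. [9].

As $M_\chi,M_\Upsilon\to0$ the minimal model becomes two copies of a chiral doublet with one massive member. For each copy we find $\alpha T=d\,m^2/(16\pi^2v^2)$ and $\Delta_Z=\frac43\alpha T$, so that $\kappa_Z-1=-\frac56\alpha T$. These are the known heavy top quark results [17,18].

## 6 Conclusions

We have expressed the one-loop contributions of vector-like fermions to $T$ and to the $hVV$ couplings through norms of the fermion propagator. The signs of $T$ and $\Delta_Z$ are fixed for all parameters precisely when the field content has no ladder, as is the case for the doublet–singlet models of Ref. [1]. In any such model a shift of $hgg$ or $h\gamma\gamma$ forces the deviation in Eq. (22). That bound is attained for positive amplitudes, and is approached at weak coupling for every phase. We have not determined the exact minimum at finite coupling for the other phases.

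Our statements concern coefficients of the effective Lagrangian. An on-shell $hVV$ amplitude at energy $E$ also contains higher-derivative terms, of relative order $(\lambda^2,g^2)E^2/(16\pi^2m^2)$, which we have not bounded. The terms we keep are of order $\lambda^4v^2/(16\pi^2m^2)$. They are the leading ones at the large Yukawa couplings needed for heavy fermions to give sizable shifts. A fit to Higgs-strahlung data should include both kinds, as in Refs. [8,10].

## A Scalar two-point functions with vector-like fermions

Let $\phi^A$ be the four real components of $H$. By gauge invariance, the two-derivative part of the effective Lagrangian is $\frac12Z_{AB}(\phi)D_\mu\phi^AD^\mu\phi^B$, and $Z_{AB}$ can be computed with the gauge fields switched off.

Expanding $-\mathrm{Tr}\ln(\not\partial+\mathcal M)$ about a constant background gives the self-energy

$$
\Pi_{AB}(q)=\int_p\mathrm{tr}\left[G(p)\,\partial_A\mathcal M\,G(p+q)\,\partial_B\mathcal M\right].
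$$

We extract the $q^2$ term in $D$ dimensions and integrate once by parts. Using $\partial G/\partial p_\mu=-iG\gamma_\mu G$ and $\partial_AG=-G\,\partial_A\mathcal M\,G$, we obtain

$$
Z_{AB}-\delta_{AB}=-\frac1{2D}\int_p\mathrm{tr}\Big[\frac{\partial G}{\partial p_\mu}\partial_A\mathcal M\frac{\partial G}{\partial p_\mu}\partial_B\mathcal M\Big]
=\frac1{2D}\int_p\mathrm{tr}\left[\gamma_\mu\,\partial_AG\,\gamma_\mu\,\partial_BG\right]. \tag{A.1}
$$

The divergence is logarithmic and proportional to $\mathrm{Re\,tr}(\partial_AM\,\partial_BM^\dagger)$. This is a constant gauge-invariant symmetric tensor, and hence a multiple of $\delta_{AB}$. Setting $D=4$ and using a cutoff therefore changes $Z_{AB}$ only by a constant multiple of $\delta_{AB}$.

The propagator is $G=(-i\not p+\mathcal M^\dagger)(x+\mathcal M\mathcal M^\dagger)^{-1}$. Its four coefficient matrices are Hermitian, as are those of its field derivatives. For any such $X$ the Dirac trace gives

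$$
\tfrac18\,\mathrm{tr}\left[\gamma_\mu X\gamma_\mu X\right]=\mathrm{tr}\left[x(A^2+A_5^2)+2(B^2+B_5^2)\right].
$$

Since $\int_p=(16\pi^2)^{-1}\int x\,dx$, Eq. (A.1) becomes $Z_{AB}=\delta_{AB}+\langle\partial_AG,\partial_BG\rangle$. Eq. (3) gives $v\,\partial_{\chi_a}G=iJ_aG$, and Eq. (8) follows. With CP violation there can also be an entry mixing $v$ with $\chi_3$. It affects $m_Z$ and $\kappa_V$ only through its square, which is beyond one loop.

## B Derivation of the bounds

### Reduction to pairs of states

We prove Eq. (21) in the mass basis, regarding complex numbers as real two-vectors when convenient. Put $c_{ik}=\frac12(|w_{ik}|^2+|w_{ki}|^2)$ and $w_{ik}w_{ki}=c_{ik}\zeta_{ik}$. Both $c_{ik}$ and $\zeta_{ik}$ are symmetric, $|\zeta_{ik}|\le1$, and $z=\sum_{i,k}c_{ik}\zeta_{ik}/(m_im_k)$. Apart from a term in $\not p\gamma_5$,

$$
(\mathcal WG\mathcal W)_{ii}=-i\not p\,a_i+\mathrm{Re}\,b_i+i\gamma_5\,\mathrm{Im}\,b_i,\qquad
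a_i=\sum_k\frac{c_{ik}}{x+m_k^2},\quad b_i=\sum_k\frac{m_kc_{ik}\zeta_{ik}}{x+m_k^2}. \tag{B.1}
$$

The $\not p\gamma_5$ term keeps its form when placed between two equal propagators, so dropping it can only lower the norm. Between two propagators of unit mass, the remaining terms give

$$
A=\frac{(1-x)a+2\,\mathrm{Re}\,b}{(1+x)^2},\qquad B=\frac{(1-x)\,\mathrm{Re}\,b-2xa}{(1+x)^2},\qquad B_5=\frac{\mathrm{Im}\,b}{1+x}. \tag{B.2}
$$

Let $E(r,\zeta)$ be this triple for $a=1/(x+r^2)$ and $b=r\zeta/(x+r^2)$. On triples we use the inner product $(X,X')=\int x\,dx\,(xAA'+2BB'+2B_5B_5')$, and write $|X|^2=(X,X)$. We drop the off-diagonal flavor entries, and rescale the momentum by $m_i$ in the $i$th diagonal entry. This gives

$$
16\pi^2\|G\mathcal WG\mathcal WG\|^2\ge\sum_i|X_i|^2,\qquad X_i=\frac1{m_i}\sum_kc_{ik}\,E(m_k/m_i,\zeta_{ik}). \tag{B.3}
$$

### Explicit expressions for the overlaps

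We will pair the $X_i$ with the two test vectors $\Phi=E(1,e)$ and $\Psi=E(0,0)$, where $e=(e_1,e_2)$ is chosen below. Substitute $x=(1+u)/(1-u)$, and put $t=(1+u)/2$ and $D_r=t+r^2(1-t)$. From here on $\langle\,\cdot\,\rangle$ denotes the average over $u\in[-1,1]$. Eq. (B.2) gives

$$
\begin{aligned}
K(r)&\equiv(\Phi,E(r,\zeta))=\Big\langle\frac{\nu_1+e_1\nu_2+r\zeta_1(\nu_2+e_1\nu_3)+r\zeta_2e_2\nu_4}{D_r}\Big\rangle,\\
L(r)&\equiv(\Psi,E(r,\zeta))=\Big\langle\frac t{D_r}\left[2-u^2+r\zeta_1u(1-u)\right]\Big\rangle,
\end{aligned}\tag{B.4}
$$

where

$$
\nu_1=\frac{(1+u)^2(2-u^2)}4,\quad \nu_2=\frac{u(1+u)(1-u^2)}4,\quad \nu_3=\frac{1-u^4}4,\quad \nu_4=\frac{1-u^2}2 .
$$

The averages of the $\nu_i$ are $\frac8{15},\frac1{30},\frac15,\frac13$. Therefore

$$
|\Phi|^2=\frac{8+e_1+3e_1^2+5e_2^2}{15},\qquad|\Psi|^2=\frac53, \tag{B.5}
$$

and $|\Phi|^2=F(-e)/15$ when $|e|=1$.

Now put $\xi=(r^2-1)/(r^2+1)$, $\eta=\sqrt{1-\xi^2}$ and $f=1/(1-u^2\xi^2)$. We have $r/D_r=\eta/(1-u\xi)$ and $r^2/D_r=(1+\xi)/(1-u\xi)$, and $r\to1/r$ reverses the sign of $\xi$. Discarding terms odd in $u$, we find

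$$
R(r)\equiv rK(r)+\frac{K(1/r)}r=U+V\!\cdot\zeta+P\,(1+e_1)\zeta_1+Q\,e_2\zeta_2, \tag{B.6}
$$

with

$$
U=\frac\eta2\left\langle\left[(1+u^2)(2-u^2)+e_1u^2(1-u^2)\right]f\right\rangle,\qquad V=\Big(\frac{1+6e_1}{15},\ \frac{2e_2}3\Big),
$$

$$
P=\frac{\xi^2}2\langle u^2(1-u^4)f\rangle,\qquad Q=\xi^2\langle u^2(1-u^2)f\rangle .
$$

Since $(1-u^2)f\le1$, we have $0\le P\le Q\le\frac13$. For $|e_1|\le4$ the square bracket in $U$ is positive. Using $f\ge1+u^2\xi^2$ then gives

$$
U\ge\eta\Big[U_0+\frac{38+3e_1}{105}\xi^2\Big]\ge\eta\,U_0\Big(1+\frac3{10}\xi^2\Big),\qquad U_0=\frac{16+e_1}{15}. \tag{B.7}
$$

We also need two estimates for $L$, with $r\ge1$ and $|\zeta|\le1$:

$$
L(1/r)\ge\frac53\Big(1-\frac1r\Big),\qquad rL(r)+L(1/r)\ge0 . \tag{B.8}
$$

For both we use $|\langle g\,u(1\pm u)\rangle|\le\frac5{12}$, which holds for any function $g$ with values in $[0,1]$.

The inequality of the arithmetic and geometric means gives $t/D_{1/r}\ge1-\frac1{2r}\sqrt{(1-u)/(1+u)}$. Also $\langle(2-u^2)\sqrt{(1-u)/(1+u)}\rangle=3\pi/4$. Hence $L(1/r)\ge\frac53-(\frac{3\pi}8+\frac5{12})/r$, and the first estimate follows because $\frac{3\pi}8+\frac5{12}<\frac53$.

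For the second, $D_{1/r}\le1$ gives $L(1/r)\ge\langle t(2-u^2)\rangle-\frac5{12}=\frac5{12}$. The $\zeta_1$ term of $rL(r)$ is $\zeta_1\langle g\,u(1+u)\rangle$ with $g=r^2(1-t)/D_r$, and the other term is positive. Thus $rL(r)\ge-\frac5{12}$.

### The optimal bound

We may assume $z\ne0$. Take $e=z/|z|$ and define

$$
\omega=\tfrac12(V+U_0e),\qquad s=\tfrac35U_0,\qquad \Phi_i=\frac m{m_i}\Phi+\Big(1-\frac m{m_i}\Big)s\Psi .
$$

From Eq. (B.5), $\omega\cdot e=|\Phi|^2$ and

$$
|\Phi|^2-|s\Psi|^2=\frac{69-7e_1-51e_1^2}{375}>0 .
$$

It follows that $|\Phi_i|\le|\Phi|$ for every $i$.

For a pair with $m_i\le m_k$, put $r=m_k/m_i$ and $\rho=m/m_i$. We claim that, for $|\zeta|\le1$,

$$
r\,(\Phi_i,E(r,\zeta))+(\Phi_k,E(1/r,\zeta))=\rho R(r)+s\Big[(1-\rho)\,rL(r)+\Big(1-\frac\rho r\Big)L(1/r)\Big]\ \ge\ 2\rho\,\omega\cdot\zeta . \tag{B.9}
$$

Both sides are affine in $\rho$ and in $\zeta$ separately. It is therefore enough to take $|\zeta|=1$ and $\rho=0$ or $1$. The case $\rho=0$ is the second estimate in Eq. (B.8).

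For $\rho=1$, put $c=e\cdot\zeta$. We have $\zeta_1\ge-1$, and $2e_2\zeta_2=c-(e_1\zeta_1-e_2\zeta_2)\ge c-1$. Since $Q\le\frac13<U_0$,

$$
P(1+e_1)\zeta_1+Qe_2\zeta_2=P(\zeta_1+c)+(Q-P)e_2\zeta_2\ge-Q(1-c)\ge-U_0(1-c).
$$

Eqs. (B.6) and (B.7) now give

$$
R(r)-2\omega\cdot\zeta\ge\eta U_0-U_0c-U_0(1-c)=-U_0\frac{(r-1)^2}{r^2+1}\ge-U_0\Big(1-\frac1r\Big)^2 .
$$

By the first estimate in Eq. (B.8), the remaining term $s(1-1/r)L(1/r)$ is at least $U_0(1-1/r)^2$. This proves Eq. (B.9).

We multiply Eq. (B.9), taken at $\zeta=\zeta_{ik}$, by $c_{ik}/m_k$. We then sum over unordered pairs, giving weight $\frac12$ to those with $i=k$. The result is

$$
m|z|\,|\Phi|^2=m\,\omega\cdot z\ \le\ \sum_i(\Phi_i,X_i)\ \le\ \sqrt N\,|\Phi|\Big(\sum_i|X_i|^2\Big)^{1/2}.
$$

Since $|z|^2|\Phi|^2=F(-z)/15$, this and Eq. (B.3) give the first bound in Eq. (21).

### The bound independent of $N$

Write $z/|z|=(\cos\theta,\sin\theta)$, and now take $e=(4\cos\theta,3\sin\theta)$ and $\omega'=\frac12\big(\frac{1+2e_1}3,\,e_2\big)$. The identity $1-\xi^2(1-u^2)f=\eta^2f$ turns Eq. (B.6) into

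$$
R(r)-2\omega'\!\cdot\zeta=U-\eta^2\left[\tfrac4{15}(1+e_1)\zeta_1f_1+\tfrac13e_2\zeta_2f_2\right], \tag{B.10}
$$

where $f_1=\frac{15}8\langle u^2(1+u^2)f\rangle$ and $f_2=3\langle u^2f\rangle$.

We have $f_2\le f_1\le(1+\frac3{10}\xi^2)/\eta$, as one sees by comparing coefficients of $\xi^{2k}$. Those of $f_1$ are $p_k=\frac{15}8\big(\frac1{2k+3}+\frac1{2k+5}\big)$, and those of $f_2$ are $\frac3{2k+3}\le p_k$. Those of $1/\eta$ are $q_k=4^{-k}\binom{2k}k$, which decrease with $k$. Now $p_0=q_0$, $p_1=\frac9{14}<q_1+\frac3{10}$ and $p_2=\frac{10}{21}<\frac{13}{10}q_2$. For $k\ge2$,

$$
\frac{p_{k+1}}{p_k}\le\frac{2k+5}{2k+7}\le\frac{2k+1}{2k+2}=\frac{q_{k+1}}{q_k},
$$

so that $p_k\le\frac{13}{10}q_k\le q_k+\frac3{10}q_{k-1}$ for all $k\ge2$.

Our choice of $e$ also gives

$$
U_0^2-\tfrac{16}{225}(1+e_1)^2-\tfrac19e_2^2=\tfrac1{15}\sin^2\theta\ge0 .
$$

With Eq. (B.7), this shows that Eq. (B.10) is non-negative. Multiplying it by $c_{ik}/(m_im_k)$ and summing over pairs as before, we obtain

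$$
\sum_i\frac{(\Phi,X_i)}{m_i}\ge\omega'\!\cdot z=\frac{9+\cos\theta-\cos^2\theta}6\,|z|\ge\frac76|z| .
$$

Finally, $|\Phi|^2=(53+4\cos\theta+3\cos^2\theta)/15\le4$. The Cauchy–Schwarz inequality gives

$$
\Big(\sum_i|X_i|^2\Big)\Big(\sum_im_i^{-2}\Big)\ge\frac{49}{144}|z|^2\ge\frac13|z|^2,
$$

which with Eq. (B.3) is the second bound in Eq. (21).

## References

[1] S. A. R. Ellis, R. M. Godbole, S. Gopalakrishna and J. D. Wells, arXiv:1404.4398.

[2] L. Lavoura and J. P. Silva, Phys. Rev. D 47 (1993) 2046.

[3] F. Albergaria, D. Jurčiukonis and L. Lavoura, JHEP 05 (2024) 190, arXiv:2312.09099.

[4] M. B. Einhorn, D. R. T. Jones and M. Veltman, Nucl. Phys. B 191 (1981) 146.

[5] E. Gates and J. Terning, Phys. Rev. Lett. 67 (1991) 1840; R. Barbieri, B. Bellazzini, V. S. Rychkov and A. Varagnolo, arXiv:0706.0432.

[6] N. Arkani-Hamed, K. Blum, R. T. D'Agnolo and J. Fan, arXiv:1207.4482; A. Joglekar, P. Schwaller and C. E. M. Wagner, arXiv:1207.4235.

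[7] K. Blum, R. T. D'Agnolo and J. Fan, arXiv:1502.01045; F. Nortier, G. Rigo and P. Sesma, arXiv:2412.14237.

[8] C. Englert and M. McCullough, arXiv:1303.1526.

[9] R. T. D'Agnolo, F. Nortier, G. Rigo and P. Sesma, arXiv:2305.19325.

[10] C. Marzo, V. Padovani and D. Rizzo, arXiv:2608.14538.

[11] R. Huo, arXiv:1506.00840.

[12] T. Cohen, N. Craig, X. Lu and D. Sutherland, arXiv:2008.08597; I. Banta, T. Cohen, N. Craig, X. Lu and D. Sutherland, arXiv:2110.02967.

[13] R. Alonso, E. E. Jenkins and A. V. Manohar, arXiv:1511.00724.

[14] J. F. Gunion, H. E. Haber and J. Wudka, Phys. Rev. D 43 (1991) 904; I. Low, R. Rattazzi and A. Vichi, arXiv:0907.5413; A. Falkowski, S. Rychkov and A. Urbano, arXiv:1202.1532.

[15] M. E. Peskin and T. Takeuchi, Phys. Rev. D 46 (1992) 381.

[16] J. Ellis, M. K. Gaillard and D. V. Nanopoulos, Nucl. Phys. B 106 (1976) 292; M. A. Shifman, A. I. Vainshtein, M. B. Voloshin and V. I. Zakharov, Sov. J. Nucl. Phys. 30 (1979) 711; M. B. Voloshin, arXiv:1208.4303.

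[17] B. A. Kniehl and M. Spira, arXiv:hep-ph/9505225.

[18] M. Veltman, Nucl. Phys. B 123 (1977) 89.
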